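\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathscr{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ot}{\otimes}
\newcommand{\HH}{H\!H}
\newcommand{\uHH}{\underline{H\!H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sExt}{\mathscr{E}xt}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sRHom}{\mathrm{R}\mathscr{H}om}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tp}{T^{poly}}

\title[Orbifold cup products by restriction]{The cup product on orbifold Hochschild cohomology\\ by restriction to fixed loci}
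\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Negron and Schedler on the Hochschild cohomology ring of the stack quotient of a smooth quasi-projective variety by a finite group. The proof rests on one map, the restriction of a twisted sector to its fixed locus. A Koszul complex shows that this map is a split injection. We observe that it is multiplicative for formal reasons, which determines the cup product, and that it comes from a map into a split complex, which gives the degeneration of the local-to-global spectral sequence. No reduction to linear actions, comparison of resolutions, or duality theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $X$ be a smooth quasi-projective scheme over $k$, and let $G$ be a finite group, of order invertible in $k$, which acts on $X$ by $k$-automorphisms. We write $\X=[X/G]$ for the quotient stack, $\Delta$ for diagonal maps, and $\pi:X^2=X\times X\to X$ for the first projection.

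Negron and Schedler~\cite[Theorem 1.1]{NS} expressed the cup product on the Hochschild cohomology of $\X$ in terms of the fixed loci $X^g$. The purpose of this paper is to give a short proof of their theorem. Beyond standard facts about smoothness, descent and derived categories, we use only the exactness of the Koszul complex of a regular sequence.

\subsection{The theorem of Negron and Schedler}

Put $\O_\Delta=\Delta_\ast\O_X$, and for $g\in G$ let $\O_g$ be the structure sheaf of the graph $\{(x,g^{-1}x)\}\subset X^2$. The sum $S=\bigoplus_{g}\O_g$ is the smash product $\O_\Delta\rtimes G$, viewed as a bimodule. The Hochschild cohomology of $\X$ and its local version are
\[
\HH^\bullet(\X)=\Ext^\bullet_{\X^2}(\Delta_\ast\O_\X,\Delta_\ast\O_\X),\qquad
\uHH^\bullet(\X)=\bigoplus_{g\in G}\uHH_g,\quad \uHH_g=\pi_\ast\sExt^\bullet_{X^2}(\O_\Delta,\O_g).
\]
The second is a $G$-equivariant sheaf of algebras on $X$; its product is recalled in Section~\ref{sect:notation}. For smooth $Y$ put $\Tp_Y=\bigwedge T_Y$. We place the determinant $\det(N_{X^g})$ of the normal bundle of $X^g$ in degree $\codim(X^g)$, which is a locally constant function on $X^g$.

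\begin{theorem}[Negron--Schedler]\label{thm:main}
There is a canonical $G$-equivariant isomorphism of graded sheaves
\begin{equation}\label{eq:main}
\uHH^\bullet(\X)\cong\bigoplus_{g\in G}\Tp_{X^g}\ot_{\O_X}\det(N_{X^g}),
\end{equation}
under which the product has the following properties.
\begin{enumerate}
\item[(i)] The summand with $g=e$ is the algebra $\Tp_X$, and it is graded central.
\item[(ii)] The sheaves $\det(N_{X^g})$ generate $\uHH^\bullet(\X)$ over $\Tp_X$.
\item[(iii)] The subsheaf $\bigoplus_g\det(N_{X^g})$ is an equivariant subalgebra, graded by $G$.
\item[(iv)] Let $Z$ be a component of $X^g\cap X^h$. If $Z$ is a component of $X^{gh}$, and $X^g$ and $X^h$ are transverse along $Z$, then along $Z$ the product
\[
\det(N_{X^g})\ot_{\O_X}\det(N_{X^h})\to\det(N_{X^{gh}})
\]
is the determinant of a canonical isomorphism $N_{X^g}|_Z\oplus N_{X^h}|_Z\to N_{X^{gh}}|_Z$. In all other cases it is zero along $Z$.
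\end{enumerate}
If moreover the characteristic of $k$ is zero or exceeds $\dim X$, then $\HH^\bullet(\X)$ has a canonical multiplicative filtration, and there is an isomorphism of graded algebras
\begin{equation}\label{eq:gr}
\gr\HH^\bullet(\X)\cong H^\bullet\Big(X,\bigoplus_{g\in G}\Tp_{X^g}\ot_{\O_X}\det(N_{X^g})\Big)^G.
\end{equation}
\end{theorem}

\subsection{The restriction map}

The graph which supports $\O_g$ contains $\Delta(X^g)$. Restriction of functions $\O_g\to\Delta_\ast\O_{X^g}$ therefore induces a map
\[
\rho_g:\uHH_g\to\pi_\ast\sExt^\bullet_{X^2}(\O_\Delta,\Delta_\ast\O_{X^g})=\Tp_X|_{X^g}.
\]
It identifies $\uHH_g$ with the ideal generated by $\det(N_{X^g})$, and this ideal is a direct summand. We do no other computation in a twisted sector. The rest of the theorem follows from two observations.

First, $\rho$ turns cup products into wedge products. After restriction to a locus fixed by $g$ and $h$, a product $ab$ depends on $a$ only through $\rho_g(a)$. So $a$ can be replaced by an ordinary polyvector field, and polyvector fields are central. Second, $\rho_g$ is induced by a morphism to an untwisted Hochschild complex of $X$, which is the sum of its cohomology sheaves. Projecting to a summand then splits the twisted complex too, and this gives~\eqref{eq:gr}.

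\subsection{Earlier and related work}

The map $\rho_g$, its injectivity and the description of its image are due to Anno~\cite[Proposition 5]{anno}, for affine $X$. The wedge product formula of Theorem~\ref{thm:wedge} is also known: see~\cite[Theorem 3]{anno} and~\cite[Section 7.5]{NS}. Anno, and Shepler and Witherspoon~\cite{SW}, compute the product for a linear action by passing between the bar and Koszul resolutions, with the help of a lemma which compares the fixed spaces of $g$, $h$ and $gh$. In~\cite{anno,NS} a general action is reduced to a linear one by completing at fixed points. For~\eqref{eq:gr}, the proof in~\cite{NS} combines Grothendieck duality with the theorem of Arinkin, C\u{a}ld\u{a}raru and Hablicsek on formality of derived intersections~\cite{ACH}. Our contribution is that the two observations above replace all of these steps.

The additive decomposition of $\HH^\bullet(\X)$ has been related to the Hochschild--Kostant--Rosenberg (HKR) theorem for varieties before, by Preygel~\cite{preygel} and Perry~\cite{perry}. Fu, Porta, Scherotzke and Sibilla~\cite{FPSS} extend it to Deligne--Mumford stacks using derived geometry. For cup products on $C^\infty$ orbifolds see~\cite{PPTT}, and for a conjectural description of the ring $\HH^\bullet(\X)$ itself see~\cite{CH}. We do not use the results of any of these papers.

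\subsection{Organization of the paper}

Section~\ref{sect:prelim} recalls the product on $\uHH^\bullet(\X)$ and two classical lemmas, with proofs. We prove~\eqref{eq:main} in Section~\ref{sect:sheaf}, statements (i)--(iv) in Section~\ref{sect:product}, and~\eqref{eq:gr} in Section~\ref{sect:global}.

\section{Preliminaries}\label{sect:prelim}

Everything in this section is standard.

\subsection{Notations and the product on $\uHH^\bullet(\X)$}\label{sect:notation}

Unlabelled $\Ext$, $\sExt$ and $\sRHom$ are taken on $X^2$, in all degrees, and $\circ$ is the Yoneda product. The sheaves $\sExt(\O_\Delta,M)$ are $\O_\Delta$-modules, and we regard them as sheaves on $X$. A bounded complex is \emph{split} if it is isomorphic, in the derived category, to the sum of its shifted cohomology sheaves.

Let $\tau_h=(1\times h^{-1})_\ast$, so that $\tau_h\O_g=\O_{gh}$ and $\pi_\ast\tau_h=\pi_\ast$. The product of local sections $a$ of $\uHH_g$ and $b$ of $\uHH_h$ is the section
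\begin{equation}\label{eq:product}
ab=\tau_h(a)\circ b
\end{equation}
of $\uHH_{gh}$. It is $\O_X$-bilinear, and equivariant for the diagonal action of $G$ on $X^2$. Being quasi-projective, $X$ is covered by $G$-stable affine opens $\Spec A$. Over such an open, $\O_g$ is the bimodule $Ag\subset A\rtimes G$, where $gf=({}^gf)g$ and ${}^gf=f\circ g^{-1}$, and $\tau_h$ is the functor $-\ot_AAh$.

Here is the relation with $\X$. The pullback of $\Delta_\ast\O_\X$ along the $G\times G$-torsor $X^2\to\X^2$ is $S$. Since $|G|$ is invertible, descent gives an identification of algebras
\begin{equation}\label{eq:descent}
\HH^\bullet(\X)=\Ext(S,S)^{G\times G}.
\end{equation}
A section of $\pi_\ast\sExt(S,S)$ is a matrix with entries $a_{g,h}$ in $\pi_\ast\sExt(\O_h,\O_g)$. It is invariant under $1\times G$ exactly when $a_{gh,h}=\tau_h(a_{g,e})$ for all $g,h$. An invariant matrix is thus the same thing as its column $(a_{g,e})_g$, and matrix multiplication becomes~\eqref{eq:product}. So $(\pi_\ast\sExt(S,S))^{1\times G}=\uHH^\bullet(\X)$ as equivariant algebras. As $\pi$ is finite on the support of $S$, we obtain an identification of algebras
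\begin{equation}\label{eq:descent2}
H^\bullet(X^2,\sExt(S,S))^{G\times G}=H^\bullet(X,\uHH^\bullet(\X))^G.
\end{equation}

\subsection{Fixed loci and their normal bundles}

\begin{lemma}[{cf.~\cite[Section 3]{edixhoven}}]\label{lem:fixed}
For a subgroup $H\subset G$, the fixed scheme $X^H$ is smooth. There is a canonical decomposition $T_X|_{X^H}=T_{X^H}\oplus N_{X^H}$, in which $T_{X^H}$ is the sheaf of $H$-invariants and
\[
N_{X^H}=\sum\nolimits_s(1-s)\,T_X|_{X^H},
\]
where $s$ runs over any generating set of $H$.
\end{lemma}

\begin{proof}
Let $B\to B'$ be a square-zero extension of commutative $k$-algebras. The lifts to $X(B)$ of a point of $X(B')^H$ form a nonempty affine space over $k$, on which $H$ acts by affine transformations. The barycenter of an orbit is an invariant lift, so $X^H$ is smooth. Taking points with values in dual numbers shows that $T_{X^H}$ is the sheaf of invariants. The kernel of the averaging operator is a complement to it. This kernel is the product of $T_X|_{X^H}$ with the augmentation ideal of $k[H]$, and the elements $1-s$ generate the augmentation ideal as a right ideal.
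\end{proof}

From now on $N_{X^H}$ is viewed as a subbundle of $T_X|_{X^H}$.

\subsection{The HKR theorem for $X$}\label{sect:hkr}

Let $I$ be the ideal of the diagonal. We identify $I/I^2$ with $\Delta_\ast\Omega_X$ by $f\ot1-1\ot f\mapsto df$, and let $\alpha:\O_\Delta\to\Delta_\ast\Omega_X[1]$ be the class of the extension $0\to I/I^2\to\O_{X^2}/I^2\to\O_\Delta\to0$.

Fix a point $x\in X$ and functions $t_1,\dots,t_n\in\O_{X,x}$ whose differentials form a basis of $\Omega_{X,x}$, with dual basis $\partial_1,\dots,\partial_n$. Let $R$ be the local ring of $X^2$ at $\Delta(x)$. The elements $u_i=t_i\ot1-1\ot t_i$ of $R$ lift a basis of $I/I^2$. As $\Delta$ is a regular immersion, they form a regular sequence which generates $I$ at this point. So $R/I$ is resolved by the Koszul complex $K=R\ot_{\O_{X,x}}\bigwedge\Omega_{X,x}$, whose differential is the contraction $\iota_u$ with $u=\sum_iu_i\partial_i$. Let $m\ot\xi_1\wedge\dots\wedge\xi_q$ correspond to the cochain $m\,\iota_{\xi_1}\cdots\iota_{\xi_q}:K_q\to M$. Then, naturally in the $R$-module $M$,
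\begin{equation}\label{eq:koszul}
\Ext_R(R/I,M)=H^\bullet\big(M\ot_{\O_{X,x}}\Tp_{X,x},\ -\wedge u\big).
\end{equation}

The next lemma is the HKR theorem~\cite{HKR,swan,yekutieli}. Its proof by means of the universal Atiyah class $\alpha$ is well known; see~\cite{caldararu,markarian}.

\begin{lemma}\label{lem:hkr}
Let $\F$ be a coherent sheaf on $X$.
\begin{enumerate}
\item[(a)] The map $\xi\mapsto\xi\circ\alpha$ on $T_X$ extends to an isomorphism of algebras $\Tp_X\cong\sExt(\O_\Delta,\O_\Delta)$. Composition with sections of $\F=\sHom(\O_\Delta,\Delta_\ast\F)$ gives an isomorphism of right $\Tp_X$-modules
\[
\F\ot\Tp_X\cong\sExt(\O_\Delta,\Delta_\ast\F),
\]
which is natural in $\F$ and agrees with~\eqref{eq:koszul} on stalks.
\item[(b)] If $(\dim X)!$ is invertible in $k$, then $C=\sRHom(\O_\Delta,\Delta_\ast\F)$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $x$ the class $\alpha$ is represented by $\iota_u:K_1\to I/I^2$. Hence $\xi\circ\alpha$ is represented by the endomorphism $\iota_\xi$ of $K$, which anticommutes with $\iota_u$. Since $\iota_\xi^2=0$, we get an algebra map on $\Tp_X$. For $M=\F_x$ the differential in~\eqref{eq:koszul} is zero, so both maps are isomorphisms.

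(b) As $\Delta_\ast\Omega_X=\O_\Delta\ot\pi^\ast\Omega_X$, precomposition with $\alpha$ is a morphism $C\ot\pi^\ast T_X[-1]\to C$. On cohomology sheaves it is, up to sign, right multiplication by vector fields. Iterate it $q$ times and precompose with the truncation map $\Delta_\ast\F=\sH^0(C)\to C$. The result is a morphism
\[
\Delta_\ast(\F\ot T_X^{\ot q})[-q]\to C
\]
which induces on $\sH^q$, up to sign, the projection $\F\ot T_X^{\ot q}\to\F\ot\bigwedge^qT_X$. For $q\le\dim X$ this projection has a section, given by antisymmetrization. Composing with these sections and summing over $q$ gives an isomorphism $\bigoplus_q\sH^q(C)[-q]\to C$.
\end{proof}

\section{The sheaf $\uHH^\bullet(\X)$ inside the polyvector fields}\label{sect:sheaf}

By Lemma~\ref{lem:hkr}(a), composition with $\O_g\to\Delta_\ast\O_{X^g}$ is a map $\rho_g:\uHH_g\to\Tp_X|_{X^g}$. By Lemma~\ref{lem:fixed}, the wedge product identifies the target with $\Tp_{X^g}\ot\bigwedge N_{X^g}$. In particular the ideal generated by $\det(N_{X^g})$ is the graded direct summand
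\[
P_g=\Tp_{X^g}\ot\det(N_{X^g}).
\]
We prove Anno's description of $\rho_g$ directly in the local rings of $X$.

\begin{proposition}\label{prop:rho}
The map $\rho_g$ is an isomorphism of $\uHH_g$ onto $P_g$.
\end{proposition}

\begin{proof}
Both sheaves are supported on $X^g$, so fix $x\in X^g$ and use the notation of Section~\ref{sect:hkr}. The stalk of $\O_g$ at $\Delta(x)$ is $\O_{X,x}$, with $u_i$ acting as $t_i-{}^gt_i$. By~\eqref{eq:koszul},
\[
(\uHH_g)_x=H^\bullet(\Tp_{X,x},\ -\wedge v),\qquad v=\sum\nolimits_i(t_i-{}^gt_i)\,\partial_i,
\]
and $\rho_g$ restricts cocycles to $X^g$.

Since $X^g$ is smooth, its ideal at $x$ is generated by a regular sequence $z_1,\dots,z_c$ whose differentials are independent at $x$. The vector field $v$ vanishes on $X^g$, so $v=\sum_{j=1}^cz_j\xi_j$ for some $\xi_j\in T_{X,x}$. Apply a section $w$ of $T_X|_{X^g}$ to the equations $t_i-{}^gt_i=\sum_jz_j\,\xi_j(t_i)$. This gives
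\[
(1-g^{-1})w=\sum\nolimits_jw(z_j)\,\xi_j|_{X^g}.
\]
The values $w(z_j)$ can be prescribed arbitrarily, so the $\xi_j|_{X^g}$ span the image $N_{X^g}$ of $1-g^{-1}$. They are a basis of it, since its rank is $c$. Adding lifts $\xi_{c+1},\dots,\xi_n$ of a basis of $T_{X^g}$, we get a basis of $T_{X,x}$.

In this basis, $(\Tp_{X,x},-\wedge v)$ is the tensor product of $\bigwedge(\xi_{c+1},\dots,\xi_n)$, with zero differential, and the Koszul cochain complex of $z_1,\dots,z_c$. The cohomology of the latter is $\O_{X^g,x}\cdot\xi_1\wedge\dots\wedge\xi_c$. Thus $(\uHH_g)_x$ is free over $\O_{X^g,x}$ on the classes
\[
\xi_{j_1}\wedge\dots\wedge\xi_{j_q}\wedge\xi_1\wedge\dots\wedge\xi_c,\qquad c<j_1<\dots<j_q\le n.
\]
Their restrictions to $X^g$ form a basis of $P_g$ at $x$.
\end{proof}

The sum of the maps $\rho_g$ is the isomorphism~\eqref{eq:main}. It is equivariant, because the diagonal action of $h\in G$ preserves $\alpha$ and carries the map $\O_g\to\Delta_\ast\O_{X^g}$ and the decomposition of $T_X|_{X^g}$ to those for $hgh^{-1}$.

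\section{The cup product as a wedge product}\label{sect:product}

We first show that polyvector fields are central. This determines all products, and statements (ii)--(iv) can then be read off from the exterior algebra.

\subsection{Centrality of $\Tp_X$}

By Lemma~\ref{lem:hkr}(a) we have $\uHH_e=\Tp_X$ as algebras. The rest of Theorem~\ref{thm:main}(i) is the usual Eckmann--Hilton argument (cf.~\cite{suarez} and~\cite[Remark 7.3]{NS}).

\begin{lemma}\label{lem:central}
For homogeneous local sections $\xi$ of $\Tp_X$ and $b$ of $\uHH_h$ we have $\xi b=(-1)^{|\xi||b|}\,b\xi$.
\end{lemma}

\begin{proof}
Over a $G$-stable affine open $\Spec A$, view $\xi:A\to A$ and $b:A\to Ah$ as morphisms of degrees $|\xi|$ and $|b|$ in the derived category of $A$-bimodules. Since $\ot^{\mathrm L}_A$ is a bifunctor,
\[
(\xi\ot1_{Ah})\circ(1_A\ot b)=(-1)^{|\xi||b|}\,(1_A\ot b)\circ(\xi\ot1_A).
\]
The composite on the left is $\tau_h(\xi)\circ b=\xi b$, and the one on the right is $b\circ\xi=b\xi$.
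\end{proof}

\subsection{The product formula}

Since $\rho_{gh}$ is injective, the next statement describes the multiplication completely.

\begin{theorem}\label{thm:wedge}
Let $a$ and $b$ be local sections of $\uHH_g$ and $\uHH_h$, and let $W$ be a component of $X^{gh}$. Then
\[
\rho_{gh}(ab)|_W=\begin{cases}\rho_g(a)|_W\wedge\rho_h(b)|_W&\text{if }W\subset X^g\cap X^h,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
The product $ab$ vanishes outside $X^g\cap X^h$, because near each point there one of its factors does. If $W\not\subset X^g\cap X^h$, then $\rho_{gh}(ab)|_W$ is a section of a vector bundle on the integral scheme $W$ which vanishes generically. So it is zero.

Now let $W\subset X^g\cap X^h$, and take $a$ and $b$ homogeneous. For $s\in\langle g,h\rangle$ let $r_s:\O_s\to\Delta_\ast\O_W$ be restriction of functions. By naturality in Lemma~\ref{lem:hkr}(a), composition with $r_s$ is the map $\rho_s(-)|_W$. Since $1\times h^{-1}$ is the identity on $\Delta(W)$, we have $\tau_h\Delta_\ast\O_W=\Delta_\ast\O_W$ and $\tau_h(r_s)=r_{sh}$.

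Locally, extend $\rho_g(a)|_W$ to a polyvector field $\xi$ on $X$ of the same degree. Then $r_g\circ a=r_e\circ\xi$. Applying $\tau_h$ gives $r_{gh}\circ\tau_h(a)=r_h\circ\tau_h(\xi)$. Compose with $b$ and use Lemma~\ref{lem:central}:
\[
r_{gh}\circ(ab)=r_h\circ(\xi b)=(-1)^{|a||b|}\,(r_h\circ b)\circ\xi=(-1)^{|a||b|}\,\rho_h(b)|_W\wedge\xi|_W=\rho_g(a)|_W\wedge\rho_h(b)|_W.
\]
The third equality is the right $\Tp_X$-linearity in Lemma~\ref{lem:hkr}(a).
\end{proof}

\subsection{The determinants of the normal bundles}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)--(iv)}]
By Theorem~\ref{thm:wedge}, a polyvector field $\xi$ acts on $\uHH_g\cong P_g$ as $\xi|_{X^g}\wedge-$. Since $P_g$ is the ideal of $\Tp_X|_{X^g}$ generated by $\det(N_{X^g})$, this proves (ii).

Next consider the product on $\det(N_{X^g})\ot\det(N_{X^h})$. This sheaf is a line bundle on $Y=X^g\cap X^h=X^{\langle g,h\rangle}$, so we can treat each component $Z$ of $Y$ separately. Let $W$ be the component of $X^{gh}$ which contains $Z$. If $W\ne Z$, then $W\not\subset Y$, and the product is zero along $Z$ by Theorem~\ref{thm:wedge}.

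Suppose that $W=Z$. For $s=g,h,gh$ put $N_s=N_{X^s}|_Z\subset T_X|_Z$, and let $c_s$ be its rank. Lemma~\ref{lem:fixed} gives
\[
N_{gh}\subset N_Y|_Z=N_g+N_h.
\]
Both $N_{gh}$ and $N_Y|_Z$ are direct summands of $T_X|_Z$ of rank $\codim Z$, so they are equal. Addition is therefore a surjection $\kappa:N_g\oplus N_h\to N_{gh}$. By Theorem~\ref{thm:wedge}, the product along $Z$ is
\[
\textstyle\bigwedge^{c_g+c_h}\kappa:\ \det(N_g)\ot\det(N_h)\longrightarrow\bigwedge^{c_g+c_h}N_{gh}.
\]
If $c_g+c_h>\codim Z$ it is zero. Otherwise $c_g+c_h=\codim Z$, the map $\kappa$ is an isomorphism, and the product is $\det(\kappa)$. The tangent spaces of $X^g$ and $X^h$ intersect in those of $Z$, so the equality $c_g+c_h=\codim Z$ says exactly that $X^g$ and $X^h$ are transverse along $Z$. This proves (iv).

In every case the product lands in $\det(N_{X^{gh}})$. Since $G$ permutes the determinants, (iii) follows.
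\end{proof}

\section{From $\uHH^\bullet(\X)$ to $\HH^\bullet(\X)$}\label{sect:global}

Assume now that the characteristic of $k$ is zero or exceeds $\dim X$. We use the restriction map once more, this time before passing to cohomology sheaves.

\begin{proposition}\label{prop:split}
The complex $E=\sRHom(S,S)$ is split.
\end{proposition}

\begin{proof}
We have $E=\bigoplus_{g,h}\tau_h\sRHom(\O_\Delta,\O_g)$, so it is enough to split $\sRHom(\O_\Delta,\O_g)$. Consider
\[
\sRHom(\O_\Delta,\O_g)\to\sRHom(\O_\Delta,\Delta_\ast\O_{X^g})\cong\bigoplus_q\Delta_\ast\big({\textstyle\bigwedge^q}T_X|_{X^g}\big)[-q]\to\bigoplus_q\Delta_\ast P_g^q[-q].
\]
The first map is restriction. The second is the splitting of Lemma~\ref{lem:hkr}(b), normalized to induce the identity on cohomology sheaves. The third is the projection onto the summand $P_g=\bigoplus_qP_g^q$. By Proposition~\ref{prop:rho}, the composite is an isomorphism on cohomology sheaves.
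\end{proof}

Thus the local-to-global spectral sequence for $\Ext(S,S)$ degenerates. Its multiplicativity is standard, but takes only a few lines to check in the form we need.

\begin{proof}[Proof of~\eqref{eq:gr}]
Let $E_{\le q}$ be the canonical truncations of $E$, and put $\sH^q=\sExt^q(S,S)$ and $F_q=\mathbb H^\bullet(X^2,E_{\le q})$. By Proposition~\ref{prop:split}, each map $E_{\le q-1}\to E_{\le q}$ is the inclusion of a direct summand. Hence the $F_q$ form a finite increasing filtration of $\Ext(S,S)$, and the projections $E_{\le q}\to\sH^q[-q]$ induce isomorphisms
\begin{equation}\label{eq:grq}
F_q/F_{q-1}\cong H^{\bullet-q}(X^2,\sH^q).
\end{equation}
Neither the filtration nor these maps depend on a choice of splitting, so both are $G\times G$-equivariant.

The complex $E_{\le q}\ot^{\mathrm L}E_{\le r}$ has no cohomology above degree $q+r$. Its composition map to $E$ therefore factors uniquely through $E_{\le q+r}$, and so $F_qF_r\subset F_{q+r}$. For the same reason, the resulting map to $\sH^{q+r}[-q-r]$ is determined by its effect on the top cohomology sheaf. It is therefore the projection to $\sH^q[-q]\ot^{\mathrm L}\sH^r[-r]$ followed by the Yoneda product of $\sExt$ sheaves. Thus the maps~\eqref{eq:grq} form an isomorphism of algebras $\gr\Ext(S,S)\cong H^\bullet(X^2,\sExt(S,S))$, with the usual Koszul signs on the right.

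Taking $G\times G$-invariants is exact. By~\eqref{eq:descent} and~\eqref{eq:descent2} we obtain an isomorphism of algebras $\gr\HH^\bullet(\X)\cong H^\bullet(X,\uHH^\bullet(\X))^G$. Together with~\eqref{eq:main} this is~\eqref{eq:gr}, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{remark}
The bound on the characteristic in terms of $\dim X$, which is a standing assumption in~\cite{NS}, was used only for the antisymmetrization in Lemma~\ref{lem:hkr}(b). This is why~\eqref{eq:main} and (i)--(iv) hold whenever $|G|$ is invertible in $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{anno}
R.~Anno, \emph{Multiplicative structure on the Hochschild cohomology of crossed product algebras}, arXiv:math/0511396.

\bibitem{ACH}
D.~Arinkin, A.~C\u{a}ld\u{a}raru, and M.~Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, J. Algebra \textbf{540} (2019), 100--120.

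\bibitem{caldararu}
A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005), 34--66.

\bibitem{CH}
A.~C\u{a}ld\u{a}raru and S.~Huang, \emph{The cup product in orbifold Hochschild cohomology}, arXiv:2101.06276.

\bibitem{edixhoven}
B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem{FPSS}
L.~Fu, M.~Porta, S.~Scherotzke, and N.~Sibilla, \emph{Hochschild--Kostant--Rosenberg isomorphism for derived Deligne--Mumford stacks}, arXiv:2509.00501.

\bibitem{HKR}
G.~Hochschild, B.~Kostant, and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{markarian}
N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 129--143.

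\bibitem{NS}
C.~Negron and T.~Schedler, \emph{The Hochschild cohomology ring of a global quotient orbifold}, with appendices by P.~Belmans, P.~Etingof and the authors, Adv. Math. \textbf{364} (2020), 106978. Numbering refers to arXiv:1809.08715.

\bibitem{perry}
A.~Perry, \emph{Hochschild cohomology and group actions}, arXiv:1807.09268.

\bibitem{PPTT}
M.~J.~Pflaum, H.~B.~Posthuma, X.~Tang, and H.-H.~Tseng, \emph{Orbifold cup products and ring structures on Hochschild cohomologies}, Commun. Contemp. Math. \textbf{13} (2011), 123--182.

\bibitem{preygel}
A.~Preygel, \emph{Thom--Sebastiani \& duality for matrix factorizations}, arXiv:1101.5834.

\bibitem{SW}
A.~V.~Shepler and S.~Witherspoon, \emph{Finite groups acting linearly: Hochschild cohomology and the cup product}, Adv. Math. \textbf{226} (2011), 2884--2910.

\bibitem{suarez}
M.~Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2241--2246.

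\bibitem{swan}
R.~G.~Swan, \emph{Hochschild cohomology of quasiprojective schemes}, J. Pure Appl. Algebra \textbf{110} (1996), 57--80.

\bibitem{yekutieli}
A.~Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
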